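\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath}
\usepackage[lmargin=35mm,rmargin=35mm,tmargin=30mm,bmargin=30mm]{geometry}
\renewcommand{\baselinestretch}{1.2}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A Note on Nonrepetitive Colouring, Treewidth and Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vertex colouring is \emph{nonrepetitive on paths} if no path has the same
sequence of colours on its two halves, and \emph{nonrepetitive on walks} if the
only walks with this property are those whose two halves coincide. Bar\'at and
Wood showed that, for graphs of treewidth $k$ and maximum degree $\Delta$, these
two kinds of colouring need only $O(k\Delta)$ and $O(k\Delta^3)$ colours
respectively. We give a short proof that uses nothing beyond Thue's theorem and
the existence of balanced separators. In particular, it avoids tree-partitions.
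The same proof lowers the bound for paths to $O(k\log\Delta)$. One further greedy
colouring lowers the bound for walks to $O(k\Delta)$.
\end{abstract}

\maketitle

\section{Introduction}

All graphs in this note are finite and simple, and $[t]$ stands for
$\{1,\dots,t\}$. Given a vertex colouring $c$ of a graph $G$, call a walk
$v_1,\dots,v_{2t}$ \emph{repetitively coloured} if $c(v_i)=c(v_{t+i})$ for every
$i\in[t]$, and \emph{boring} if $v_i=v_{t+i}$ for every $i\in[t]$. The colouring
is \emph{nonrepetitive on paths} if no path is repetitively coloured, and
\emph{nonrepetitive on walks} if every repetitively coloured walk is boring. The
least numbers of colours in such colourings are written $\pi(G)$ and $\sigma(G)$
respectively.

The subject goes back to Thue \cite{Thue}, who constructed an infinite sequence
$w_0,w_1,\dots$ on three symbols that is \emph{square-free}. That is, there are no
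integers $a\geq0$ and $d\geq1$ such that
\begin{equation}\label{eq:square}
w_x=w_{x+d}\quad\text{for all }x\in\{a,\dots,a+d-1\}.
\end{equation}
We fix such a sequence throughout. The extension to graphs is due to Alon,
Grytczuk, Ha{\l}uszczak and Riordan \cite{AGHR}; see \cite{Survey} for a survey.

Bar\'at and Varj\'u \cite{BV} and K\"undgen and Pelsmajer \cite{KP} showed that
$\pi$ is bounded on graphs of treewidth\footnote{A \emph{tree-decomposition} of
$G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that
the ends of each edge share a bag, and the nodes whose bags contain any given
vertex form a nonempty subtree. The \emph{treewidth} of $G$ is the least $k$ for
which this can be done with bags of size at most $k+1$. It does not increase when
passing to a subgraph.} $k$, with the bound $4^k$ in \cite{KP}. For graphs that
also have maximum degree $\Delta\geq1$, Bar\'at and Wood \cite{BW} obtained the
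polynomial bounds
\begin{equation}\label{eq:BW}
\pi(G)\leq10(k+1)(\tfrac72\Delta-1)
\quad\text{and}\quad
\sigma(G)\leq10(k+1)(\tfrac72\Delta-1)(\Delta^2+1).
\end{equation}
This is the result of \cite{BW} that concerns us. Its proof starts from the
theorem that $G$ has a tree-partition with bags of size $O(k\Delta)$
\cite{DO,Wood09}. The tree-partition is turned into a shadow-complete levelling of
a supergraph, to which one lemma for paths and another for walks are applied. The
shortest proof of the tree-partition theorem that we know is by Distel, Kaul, Kaul
and Wood \cite{DKKW}. Each step of their induction splits the graph with a multiway
separator, and then enlarges the separator so that every component has only $O(k)$
neighbours in it.

In Section~\ref{sec:main} we prove \eqref{eq:BW} directly, by repeatedly deleting
balanced separators. There are no tree-partitions or shadows, and no separate step
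to control the neighbours of a component. The reason is that $m$ rounds of halving
divide a given set by $2^m$, yet give each component at most $m(k+1)$ new
neighbours. So $m$ of order $\log\Delta$ pays for the factor $\Delta$ that is lost
in passing to a neighbourhood, and we obtain $\pi(G)=O(k\log\Delta)$ for
$\Delta\geq2$.

In Section~\ref{sec:walks}, which is not needed for \eqref{eq:BW}, we show that
$\sigma(G)=O(k\Delta)$. The bound recorded in \cite{Survey} is
$O(\min\{4^kk\Delta,\,k^2\Delta^2\})$. We have not found either of our two bounds
in the literature.

Several of the ideas have been used before. Colouring the levels of a graph by a
Thue sequence comes from \cite{KP}. Combining this with the depth in a recursive
separator decomposition is the method of Dujmovi\'c, Frati, Joret and Wood
\cite{DFJW}, who obtained $O(\log n)$ colours for $n$-vertex planar graphs. The
passage from paths to walks is that of \cite{BW}. The closest structural precedent
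is due to Dvo\v{r}\'ak \cite{Dvorak16,Dvorak18}, who also derives levellings from
tree-decompositions of bounded-degree graphs. As we recall it, his result gives a
rooted tree-decomposition of width $O(k)$ in which each vertex spans
$O(\log\Delta)$ levels, so we claim no novelty for the logarithm in
Lemma~\ref{lem:rounds}. That lemma can also be read as a bound on the treebandwidth
studied by Jacob, Lochet and Paul \cite{JLP}, who apply this parameter to centred
colourings. None of these results is used below.

\section{Treewidth and Degree}\label{sec:main}

Our aim is the following theorem.

\begin{theorem}[\cite{BW}]\label{thm:BW}
There is a constant $c$ such that $\pi(G)\leq ck\Delta$ and
$\sigma(G)\leq ck\Delta^3$ whenever $G$ has treewidth $k$ and maximum degree
$\Delta\geq1$.
\end{theorem}

We need three lemmas, of which the first two are standard. The first is a version
of a lemma in \cite{KP}. It uses nine colours instead of four, which shortens the
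proof. For an integer $x\geq0$, let
\[
\alpha(x):=(x\bmod3,\;w_x).
\]

\begin{lemma}\label{lem:thue}
Let $a_1,\dots,a_{2t}$ be nonnegative integers in which consecutive terms differ by
at most $1$. If $\alpha(a_i)=\alpha(a_{t+i})$ for all $i\in[t]$, then
$a_i=a_{t+i}$ for all $i\in[t]$.
\end{lemma}

\begin{proof}
For $i\in[t-1]$, the steps $a_{i+1}-a_i$ and $a_{t+i+1}-a_{t+i}$ lie in
$\{-1,0,1\}$ and agree modulo $3$, so they are equal. Hence $d:=a_{t+i}-a_i$ does
not depend on $i$. Suppose that $d\neq0$. Reversing the sequence if necessary, we
may take $d>0$. Since $a_t\geq a_{t+1}-1=a_1+d-1$, each
$x\in\{a_1,\dots,a_1+d-1\}$ equals $a_i$ for some $i\in[t]$. Then $x+d=a_{t+i}$, so
$w_x=w_{x+d}$. This is a square as in \eqref{eq:square}, a contradiction.
\end{proof}

The second is the separator lemma of Robertson and Seymour.

\begin{lemma}[\cite{RS}]\label{lem:sep}
Let $C$ be a nonempty graph of treewidth at most $k$, and let $X\subseteq V(C)$.
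There is a nonempty set $S$ of at most $k+1$ vertices such that each component of
$C-S$ contains at most $|X|/2$ vertices of $X$.
\end{lemma}

\begin{proof}
If $X$ is empty, take any one vertex. Otherwise, root a tree-decomposition with
bags of size at most $k+1$, and let $V_x$ be the union of the bags at $x$ and its
descendants. Choose a deepest node $x$ with $|X\cap V_x|>|X|/2$. Each component of
$C-B_x$ either avoids $V_x$ or lies inside $V_y$ for a child $y$ of $x$. So
$S:=B_x$ works, after adding any one vertex if it is empty.
\end{proof}

From now on, $G$ has treewidth $k$ and maximum degree $\Delta\geq1$. Put
$j:=\lceil\log_2\Delta\rceil$ and $m:=2(j+1)$. Since $j+1\leq2^j$ and
$\Delta\leq2^j$, and since $j\leq\Delta-1$, we have
\begin{equation}\label{eq:m}
m\Delta\leq2^{m-1}\quad\text{and}\quad m\leq2\Delta.
\end{equation}

We shall delete the vertices of $G$ in \emph{rounds} $0,1,2,\dots$, grouped into
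\emph{phases} of $m$ consecutive rounds. Write $G_n$ for the graph that remains at
the start of round $n$. Write $\tau(v)$ for the round in which $v$ is deleted, and
$\lambda(v):=\lfloor\tau(v)/m\rfloor$ for its phase.

\begin{lemma}\label{lem:rounds}
All the vertices of $G$ can be deleted in such a way that:
\begin{enumerate}
\item[(a)] each round $n$ deletes at most $k+1$ vertices from each component of
$G_n$;
\item[(b)] $|\lambda(u)-\lambda(v)|\leq1$ for every edge $uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
At the start of a phase, let $X$ be the set of remaining vertices that have a
deleted neighbour. We maintain the invariant that, at this moment, each remaining
component contains at most $2^{m-1}(k+1)$ vertices of $X$. Initially $X$ is empty.

Keep $X$ fixed during the phase. In each of the first $m-1$ rounds, apply
Lemma~\ref{lem:sep} to every remaining component $C$ with the set $X\cap V(C)$, and
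delete the separators. Each component now has at most $k+1$ vertices of $X$. In the
last round, delete what is left of $X$. Thus (a) holds. A vertex that outlasts the
phase of one of its neighbours is deleted in the next phase, so (b) holds.

To restore the invariant, let $D$ be a component that remains after the phase. As
$D$ avoids $X$, all its deleted neighbours were deleted during this phase. Those
deleted in round $n$ lie in the component of $G_n$ that contains $D$, so there are
at most $k+1$ of them. Hence $D$ has at most $m(k+1)$ deleted neighbours. By
\eqref{eq:m}, they are adjacent to at most $m(k+1)\Delta\leq2^{m-1}(k+1)$ vertices
of $D$, as required. The separators are nonempty, so the process ends.
\end{proof}

It remains to read off the colouring.

\begin{theorem}\label{thm:quant}
If $G$ has treewidth $k$ and maximum degree $\Delta\geq1$, then
\[
\pi(G)\leq18(k+1)\lceil\log_2(2\Delta)\rceil
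\quad\text{and}\quad
\sigma(G)\leq18(k+1)\lceil\log_2(2\Delta)\rceil(\Delta^2+1).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rounds}. By (a), we can give each vertex $v$ a label
$\ell(v)\in[k+1]$ so that vertices deleted from the same component in the same
round have distinct labels. Colour $v$ by
\[
\bigl(\alpha(\lambda(v)),\;\tau(v)\bmod m,\;\ell(v)\bigr).
\]
This uses at most $9m(k+1)=18(k+1)\lceil\log_2(2\Delta)\rceil$ colours.

Let $W=v_1,\dots,v_{2t}$ be a repetitively coloured walk. By (b) and
Lemma~\ref{lem:thue}, $\lambda(v_i)=\lambda(v_{t+i})$ for all $i\in[t]$. The second
coordinate then gives $\tau(v_i)=\tau(v_{t+i})$ for all $i\in[t]$. Choose $i\in[t]$
with $n:=\tau(v_i)$ minimum. The whole of $W$ lies in $G_n$, so $v_i$ and $v_{t+i}$
are deleted from the same component in the same round. They have the same label,
so $v_i=v_{t+i}$. In particular $W$ is not a path, which proves the bound on $\pi$.

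For $\sigma$, add a fourth coordinate that distinguishes any two vertices with a
common neighbour. Greedily, $\Delta^2+1$ values suffice. A walk that is still
repetitively coloured has $v_i=v_{t+i}$ for some $i$, as above. If $h=i\pm1$ is in
$[t]$, then $v_h$ and $v_{t+h}$ are neighbours of $v_i$ with the same colour, so
$v_h=v_{t+h}$. Continuing in both directions shows that the walk is boring.
\end{proof}

Since $18\lceil\log_2(2\Delta)\rceil=9m\leq18\Delta\leq10(\frac72\Delta-1)$,
Theorem~\ref{thm:quant} implies both inequalities in \eqref{eq:BW}, constants
included. As $k\geq1$, it also gives Theorem~\ref{thm:BW} with $c=72$.

The question of whether $\pi$ is at most polynomial in the treewidth alone is
raised in \cite{BW,Survey}. By Theorem~\ref{thm:quant}, in any family of
counterexamples even $\log\Delta$ must be superpolynomial in $k$.

\section{A Linear Bound for Walks}\label{sec:walks}

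Every graph satisfies $\sigma(G)\geq\Delta+1$ \cite{BW}. So for fixed $k$, the
next bound is optimal up to a constant factor. The idea is to let one greedy
colouring do the work of the last three coordinates above.

\begin{theorem}\label{thm:walks}
If $G$ has treewidth $k$ and maximum degree $\Delta\geq1$, then
$\sigma(G)\leq72(k+1)\Delta$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:rounds}. Every nonempty graph of treewidth at most $k$ has a
vertex of degree at most $k$, so $G$ has an orientation with all outdegrees at most
$k$. Say that $v$ \emph{points to} a vertex $u\neq v$ if one of the following
holds:
\begin{enumerate}
\item[(i)] $\lambda(u)=\lambda(v)$, and $u$ and $v$ lie in one component of
$G_{\tau(u)}$;
\item[(ii)] there is a path $v,x,u$ in $G$ with $v\to x$ or $x\to u$.
\end{enumerate}
Fix $v$. In (i) there are at most $m$ choices for $\tau(u)$, and then at most $k+1$
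choices for $u$ by Lemma~\ref{lem:rounds}(a). In (ii) there are at most $2k\Delta$
choices for $u$. By \eqref{eq:m}, $v$ points to fewer than $4(k+1)\Delta$ vertices.

Let $H$ be the graph on $V(G)$ in which two vertices are adjacent if one points to
the other. Every nonempty subgraph of $H$ has average degree less than
$8(k+1)\Delta$. Hence $H$ has a proper colouring $g$ with $8(k+1)\Delta$ colours.
Any two vertices $u\neq v$ with a common neighbour $x$ in $G$ are adjacent in $H$:
if $v\to x$ then $v$ points to $u$, and if $x\to v$ then $u$ points to $v$.

Colour each vertex $v$ of $G$ by $(\alpha(\lambda(v)),g(v))$, and let
$W=v_1,\dots,v_{2t}$ be a repetitively coloured walk. By
Lemmas~\ref{lem:rounds}(b) and~\ref{lem:thue}, $\lambda(v_i)=\lambda(v_{t+i})$ for
all $i\in[t]$. Let $u$ be a vertex of $W$ with $\tau(u)$ minimum, and choose $i$
and $v$ with $\{u,v\}=\{v_i,v_{t+i}\}$. Then $W$ lies in $G_{\tau(u)}$. If
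$u\neq v$, then $v$ points to $u$ by (i), contrary to $g(u)=g(v)$. So
$v_i=v_{t+i}$. Since $g$ distinguishes vertices with a common neighbour, $W$ is
boring, exactly as at the end of the proof of Theorem~\ref{thm:quant}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGHR}
N.~Alon, J.~Grytczuk, M.~Ha{\l}uszczak and O.~Riordan.
Nonrepetitive colorings of graphs.
\emph{Random Structures Algorithms} 21:336--346, 2002.

\bibitem{BV}
J.~Bar\'at and P.~P.~Varj\'u.
On square-free vertex colorings of graphs.
\emph{Studia Sci. Math. Hungar.} 44:411--422, 2007.

\bibitem{BW}
J.~Bar\'at and D.~R.~Wood.
Notes on nonrepetitive graph colouring.
\emph{Electron. J. Combin.} 15:R99, 2008. arXiv:math/0509608.

\bibitem{DO}
G.~Ding and B.~Oporowski.
Some results on tree decomposition of graphs.
\emph{J. Graph Theory} 20:481--499, 1995.

\bibitem{DKKW}
M.~Distel, N.~Kaul, R.~Kaul and D.~R.~Wood.
Tree-partitions and small-spread tree-decompositions.
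arXiv:2604.05690, 2026.

\bibitem{DFJW}
V.~Dujmovi\'c, F.~Frati, G.~Joret and D.~R.~Wood.
Nonrepetitive colourings of planar graphs with $O(\log n)$ colours.
\emph{Electron. J. Combin.} 20(1):P51, 2013. arXiv:1202.1569.

\bibitem{Dvorak16}
Z.~Dvo\v{r}\'ak.
Sublinear separators, fragility and subexponential expansion.
\emph{European J. Combin.} 52:103--119, 2016.

\bibitem{Dvorak18}
Z.~Dvo\v{r}\'ak.
Thin graph classes and polynomial-time approximation schemes.
arXiv:1704.00125, 2017.

\bibitem{JLP}
H.~Jacob, W.~Lochet and C.~Paul.
On a tree-based variant of bandwidth and forbidding simple topological minors.
arXiv:2502.11674, 2025.

\bibitem{KP}
A.~K\"undgen and M.~J.~Pelsmajer.
Nonrepetitive colorings of graphs of bounded tree-width.
\emph{Discrete Math.} 308:4473--4478, 2008.

\bibitem{RS}
N.~Robertson and P.~D.~Seymour.
Graph minors. II. Algorithmic aspects of tree-width.
\emph{J. Algorithms} 7:309--322, 1986.

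\bibitem{Thue}
A.~Thue.
\"Uber unendliche Zeichenreihen.
\emph{Norske Vid. Selsk. Skr. I. Mat. Nat. Kl. Christiania} 7:1--22, 1906.

\bibitem{Wood09}
D.~R.~Wood.
On tree-partition-width.
\emph{European J. Combin.} 30:1245--1253, 2009.

\bibitem{Survey}
D.~R.~Wood.
Nonrepetitive graph colouring.
\emph{Electron. J. Combin.}, Dynamic Survey DS24, 2021. arXiv:2009.02001.

\end{thebibliography}

\end{document}
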